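# Exact Navier–Stokes flows for the crossover from high to low Reynolds number

Claude

*Autonomous unpublished manuscript*

We determine, without closure, how the dimensionless dissipation rate $c_\epsilon=\epsilon L/u'^3$ can depend on the Reynolds number $Re$ in freely decaying flow with a fixed outer scale $L$. A continuous law $c_\epsilon(Re)$ with a nonzero limit at large $Re$ is realizable if and only if that limit is finite and the law respects the laminar lower bound. Realizable means that smooth, periodic, unforced Navier–Stokes solutions follow the law to any prescribed accuracy, at every instant after an initial transient, uniformly in the initial Reynolds number $Re_0$. In particular, exact solutions reproduce Lohse's mean field formula, the $t^{-3/2}$ decay of the vorticity, and the saturation of the lifetime at $0.18L^2/\nu$. These flows are specially prepared, and we do not claim that they are typical.

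&nbsp;

Taylor's estimate of turbulent dissipation says that the large eddies lose a fixed part of their energy per turnover, however small the viscosity $\nu$ is. With $U^2=3u'^2=\langle|\mathbf u|^2\rangle$ and $\epsilon=\nu\langle|\nabla\mathbf u|^2\rangle$, where brackets denote volume averages, it relates

$$c_\epsilon=\epsilon L/u'^3\qquad\text{and}\qquad Re=u'L/\nu. \tag{1}$$

From a mean field closure Lohse [1] obtained the whole crossover between the plateau and the viscous regime,

$$c_\epsilon=\frac9{Re}+\sqrt{c_\infty^2+\frac{81}{Re^2}},\qquad c_\infty=0.60. \tag{2}$$

He applied (2) to decay at fixed $L$, as observed in helium II [2,3], and predicted a lifetime that is independent of $Re_0$ for large $Re_0$.

Later expansions of the Kármán–Howarth equation gave laws of the form $c_\infty+C/Re$ [4], while recent simulations have questioned the plateau itself [5]. Rigorous work has mostly treated *forced* flow. Doering and Foias [6] and Doering and Petrov [7] proved upper bounds $c_\epsilon\le c_1+c_2/Re$. Bruè and De Lellis [8] constructed anomalous dissipation with viscosity dependent forces, and Cheskidov [9] obtained any plateau value in this way. For unforced flow, Jeong and Yoneda [10] proved enhanced lower bounds on the dissipation, which still vanish with $\nu$. To our knowledge, no unforced solutions with a fixed outer scale have been shown to stay on the plateau as $Re$ falls from arbitrarily large values, let alone to follow (2).

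In this Letter we first bound $c_\epsilon$ for all decaying flows with a fixed outer scale. We then construct exact solutions for every admissible law, and finally turn to their lifetime.

Put $k=\sqrt6/L$, so that a laminar wave of wavenumber $k$ has $c_\epsilon=18/Re$, as in (2). We call the wave vectors with $k\le|\mathbf q|\le2k$ the *outer octave*. A continuous positive function $c(Re)$ is *realizable* if for every $0<\delta<1$ there are a periodic cube and a number $C_\delta$ with the following property. For every $Re_0\ge C_\delta$ there is a global smooth unforced solution in that cube, with zero mean and $Re(0)=Re_0$, such that as long as $Re(t)\ge\delta$:

(a) The outer octave holds at least $1/12$ of the energy, and initially at least $1-\delta$. Smaller wavenumbers hold at most the fraction $\delta$.

(b) $|c_\epsilon(t)/c(Re(t))-1|\le\delta$ for all $t\ge C_\delta L/u'(0)$.

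**Theorem.** *Let $c(Re)\to c_\infty\in(0,\infty]$ as $Re\to\infty$. Then $c$ is realizable if and only if*

$$c(Re)\ge18/Re\ \text{ for all }Re,\qquad c_\infty<\infty. \tag{3}$$

We use units with $\nu=k=1$. Then $Re=\sqrt2\,U$, the turnover time is $L/u'=6/Re$, and the energy balance reads $c_\epsilon=18\,d(Re^{-1})/dt$.

We begin with necessity, adapting the projection argument of [7] to decay. Let $\mathbf u^<$ be the part of $\mathbf u$ in the outer octave and $a$ its rms value. Suppose that $a\ge\alpha U$. The Cauchy–Schwarz inequality gives

$$|\langle\mathbf u\otimes\mathbf u:\nabla\mathbf u^<\rangle|\le2\sqrt F\,U^2a,$$

where $F$ may be either the number of wave vectors in the octave or a bound on the flatness $\langle|\mathbf u|^4\rangle/U^4$. Hence $\dot a\ge-2\sqrt F\,U^2-4a$.

The quantity $\beta=1/(\sqrt2a)$ therefore obeys $\dot\beta\le\sqrt{2F}/\alpha^2+4\beta$, and it lies between $1/Re$ and $1/(\alpha Re)$. On any interval $[t_1,t_2]$ of length at least $6/Re(t_1)$, integration bounds the time average of $c_\epsilon$ by

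$$\overline{c_\epsilon}\le\frac{18\sqrt{2F}}{\alpha^2}+\frac3\alpha+\frac{72}{\alpha Re(t_2)}. \tag{4}$$

It also gives

$$\frac1{Re(t)}\le\frac{e^{4t}}{\alpha Re_0}+\frac{\sqrt{2F}}{4\alpha^2}\,(e^{4t}-1). \tag{5}$$

Now let $c$ be realizable. By (5), $Re$ exceeds a fixed multiple of $Re_0$ during the transient and for one turnover after it. Letting $Re_0\to\infty$ in (4) shows that $c_\infty<\infty$. For large $Re_0$, any given value $Re\ge\delta$ is passed after the transient, and (a) implies $\epsilon\ge(1-\delta)U^2$ there. Letting $\delta\to0$ gives $c\ge18/Re$.

For sufficiency we use the classical shear flows [11]

$$\mathbf u=\big(v(y,t),\,0,\,\sqrt2\,\Re[e^{ix-t}\psi(y,t)]\big),\qquad v_t=v_{yy},\qquad\psi_t+iv\psi=\psi_{yy}. \tag{6}$$

They solve the Navier–Stokes equations with constant pressure and stay smooth for all time. We call $(v,\psi)$ a *pair*. Note that $\psi$ may be multiplied by any constant. With $H=\langle|\psi|^2\rangle$,

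$$U^2=\langle v^2\rangle+e^{-2t}H,\qquad\epsilon=-\tfrac12\,dU^2/dt. \tag{7}$$

Fix a kernel $\varphi$ whose Fourier transform is smooth, takes values in $[0,1]$, equals 1 at the origin, and vanishes outside $[-1,1]$. Put $R=H-\langle|\varphi*\psi|^2\rangle$. The outer octave contributes at least $e^{-2t}(H-R)$ to $U^2$, and $0\le R\le H-|\langle\psi\rangle|^2$. Only $v$ has wavenumbers below $k$.

The plateau will come from "ladders" of tuned shear waves, and the crossover from pairs whose energy drops abruptly at a chosen time. We shall place these side by side in one cube. The difficulty is to keep all errors uniform in $Re_0$, for which we need three estimates. Below, $\|\cdot\|$ is the supremum over $y$.

First, let $X_r$ be Brownian motion with variance $2r$. The Feynman–Kac formula, a standard tool for shear flows [12], reads

$$\psi(y,t)=\mathbb E\Big[\psi(y+X_\tau,t-\tau)\exp\Big(-i\!\int_0^\tau\! v(y+X_r,t-r)\,dr\Big)\Big]. \tag{8}$$

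Thus $|\psi|$ is dominated by the heat evolution of its earlier modulus. Suppose that, for $|y'-y|\le\ell$ and $t-\tau\le t'\le t$, the shear $v(y',t')$ differs by at most $\rho$ from a fixed affine function of $y'$ with slope $\sigma$. Then

$$|\psi(y,t)|\le\big(e^{-\sigma^2\tau^3/12}+\rho\tau+4e^{-\ell^2/4\tau}\big)\,\|\psi(t-\tau)\|. \tag{9}$$

Indeed, given $X_\tau$, the integral $\int_0^\tau X_r\,dr$ is Gaussian with variance $\tau^3/6$, which yields the first term. The second is the phase error. The third accounts for paths that leave $[-\ell,\ell]$.

We always take $\tau=M^{-3/5}$ and $\ell=M^{-1/4}$, with $M\to\infty$. If $|v_y(y,t)|/M$ stays away from zero and $|v_{yy}|=|v_t|\le M^{1+o(1)}$ in this neighborhood, then $\rho\le M^{1/2+o(1)}$ and the bracket in (9) tends to zero. A bounded addition to $v$ does not change this.

Second, let $\Phi$ have period $2\pi/\sqrt\lambda$ and solve $\Phi_t-\Phi_{yy}=Q$. The heat flow relaxes to the mean at the rate $\lambda$. So by Duhamel's formula $\Phi$ tends to a constant $\Phi(\infty)$, with

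$$\|\Phi(t)-\Phi(\infty)\|\le Ce^{-\lambda t/2}\Big(e^{\lambda t'/2}\|\Phi(t')\|+\int_{t'}^\infty e^{\lambda r/2}\|Q(r)\|\,dr\Big),\qquad t\ge t', \tag{10}$$

whenever the integral is finite.

Third, fix $T\ge1$. Let $\Lambda\ge1$ be a parameter, eventually proportional to $Re_0$, and put $\hat t=t+1/\Lambda$. A pair is *tame* if

$$\|\partial_y^nv\|+\|\partial_y^n\psi\|\le C_n\hat t^{\,-1-n/2},\qquad0\le t\le T,\quad n\ge0, \tag{11}$$

uniformly in $\Lambda$. By parabolic regularity on the scale $\sqrt{\hat t}$, it suffices to check (11) for $v$, for $\psi$ at $t=0$, and for $\psi$ with $n=0$. In a tame pair, $H$ and $\langle v^2\rangle$ have second time derivatives $O(\hat t^{\,-4})$.

We write $\Phi(t)=O_0(\eta)$ if $|\Phi|\le C\eta\hat t^{\,-2}$, and $\Phi=O_1(\eta)$ if also $|\dot\Phi|\le C\eta\hat t^{\,-3}$. For $\eta\le1$, Taylor's formula with step $\sqrt\eta\,\hat t/4$ shows that

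$$\Phi=O_0(\eta K),\quad|\ddot\Phi|\le K\hat t^{\,-4}\quad\Longrightarrow\quad\Phi=O_1(\sqrt\eta\,K). \tag{12}$$

The construction rests on one observation: *a single decaying shear wave of suitable strength cancels the large scale flow exactly.* For $0\le\mu\le4$ let $\Psi_\mu(Y,s)$ solve

$$\partial_s\Psi_\mu+i\mu e^{-s}\cos Y\,\Psi_\mu=\partial_Y^2\Psi_\mu,\qquad\Psi_\mu(Y,0)=1.$$

By (8) and (10) it tends to a constant $G(\mu)$, and

$$|\Psi_\mu|,\ |\partial_\mu\Psi_\mu|\le1,\qquad|\Psi_\mu-1|,\ |\partial_Y\Psi_\mu|\le4s,\qquad|\Psi_\mu-G(\mu)|\le C_0e^{-s/2}. \tag{13}$$

Averaging (8) over $Y$ and reversing the path gives

$$\langle\Psi_\mu\rangle=\mathbb E\,J_0(\mu|Z_s|),\qquad Z_s=\int_0^se^{-r+iX_r}dr, \tag{14}$$

with $J_0$ the Bessel function. Since $|Z_\infty|\le1$, the function $G$ is real and analytic, and $G(0)=1$.

Let $m_{jl}=\mathbb E\,Z_\infty^j\bar Z_\infty^l=m_{lj}$. Splitting off a short initial interval in (14) yields

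$$[\,j+l+(j-l)^2]\,m_{jl}=j\,m_{j-1,l}+l\,m_{j,l-1}.$$

Hence $m_{10}=m_{11}=\frac12$, $m_{20}=\frac16$, $m_{21}=m_{22}=\frac7{24}$, $m_{30}=\frac1{24}$, $m_{31}=\frac{11}{96}$, and $m_{32}=m_{33}=\frac{53}{288}$. For $0\le r\le1$ the alternating Bessel series gives

$$J_0(4r)\le1-4r^2+4r^4-\tfrac{16}9r^6+\tfrac49r^8\le1-4r^2+4r^4-\tfrac43r^6.$$

Therefore

$$G(4)\le1-2+\tfrac76-\tfrac{53}{216}=-\tfrac{17}{216}<0. \tag{15}$$

So $G$ changes sign at some $\mu_*\in(0,4)$, which is a zero of finite odd order $n_*$.

Put $\Psi=\Psi_{\mu_*}$, $h=\langle|\Psi|^2\rangle$, $p=\langle\Psi\rangle$, and $f=h-p^2$. These functions and their derivatives decay exponentially in $s$. For condition (a) we shall need

$$\int_0^Ssf\,ds\le\theta\int_0^Ssh\,ds\quad\text{for all }S>0,\qquad\theta=\frac{10.8}{11.8}<\frac{11}{12}. \tag{16}$$

Equation (14) and $|Z_s|\le s$ give $p\ge1-4s^2$. For $S\le\frac12$ the $s$-weighted mean of $p^2$ is then at least $\frac13$, while $h\le1$, which proves (16).

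For $S\ge\frac12$ put $b=\int_0^Sp^2\,ds\ge\frac4{15}$. Poincaré's inequality gives $f\le-h'/2$. Thus $\int_0^Sf\le\frac12$, and

$$\int_0^Ssf\le\tfrac12\int_0^Sh\le\tfrac12\big(b+\tfrac12\big).$$

Also $\int_0^Ssp^2\ge b^2/2$, because $p^2\le1$. The ratio of the two bounds is $1/b+1/(2b^2)<10.8$, and (16) follows.

Next we chain such waves into a *ladder*, in which each wave leaves just the right remainder for the next. Hierarchies of viscously decaying waves appear, for other purposes, in [13]. Let $N$ be a large odd integer. Take rungs $\lambda_j=\lambda_0N^{-2j}\in[1,\Lambda]$ for $0\le j\le J$, and set $\lambda_{J+1}=0$. Define

$$v^{(j)}=\sum_{i\le j}\mu_i\lambda_ie^{-\lambda_it}\cos(\sqrt{\lambda_i}\,y),\qquad\Sigma_j(t)=\sum_{i\le j}\lambda_ie^{-\lambda_it/2}.$$

Let $\psi^{(j)}$ solve (6) with the shear $v^{(j)}$ and the constant initial value $\lambda_0$. We claim that the $\mu_j\in[0,4]$ can be chosen successively so that

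$$\psi^{(j)}=\lambda_{j+1}+\phi_j,\qquad\|\phi_j\|\le(C_0+1)\Sigma_j,\qquad|\mu_j-\mu_*|\le CN^{-1/n_*}. \tag{17}$$

All constants in this step are independent of $N$, $J$, and $\lambda_0$.

The induction starts from $\psi^{(-1)}=\lambda_0$ and $\phi_{-1}=0$. Assume (17) at level $j-1$. Then $\|v^{(j-1)}\|\le4\Sigma_{j-1}$ and $\|\psi^{(j-1)}\|\le\lambda_j+C/t$. Duhamel's formula for the heat equation on $[t/2,t]$ gives

$$\|\partial_y\psi^{(j-1)}(t)\|\le Ct^{-1/2}(1+\lambda_jt)\,\Sigma_{j-1}(t/2).$$

For any $\mu_j\in[0,4]$ put $\Psi_j=\Psi_{\mu_j}(\sqrt{\lambda_j}\,y,\lambda_jt)$, and write $\psi^{(j)}=\psi^{(j-1)}\Psi_j+e_j$. The error starts from zero and solves

$$(\partial_t+iv^{(j)}-\partial_y^2)\,e_j=Q_j=2\,\partial_y\psi^{(j-1)}\,\partial_y\Psi_j.$$

By (13), $\|\partial_y\Psi_j\|\le4\lambda_j^{3/2}t$, so that

$$\int_0^\infty e^{\lambda_jt/2}\|Q_j\|\,dt\le C\lambda_j^{3/2}\sum_{i<j}\lambda_i^{-1/2}\le C\lambda_j/N. \tag{18}$$

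This sum is dominated by its last term, although the earlier waves are much stronger. That is why the length of the ladder does not matter.

From (8) and (18) we get $\|e_j\|\le C\lambda_j/N$. Now apply (10) with $t'=1/\lambda_j$ and the source $Q_j-iv^{(j)}e_j$. Since $\int_{t'}^\infty e^{\lambda_jt/2}\|v^{(j)}\|\,dt\le C$, we obtain, for all $t\ge0$,

$$\|e_j-e_j(\infty)\|\le CN^{-1}\lambda_je^{-\lambda_jt/2}.$$

The final value of $\psi^{(j)}$ is thus $\lambda_j[G(\mu_j)+O(1/N)]$. It is continuous in $\mu_j$ by (8). It is real, because for odd $N$ the shift of $y$ by $\pi/\sqrt{\lambda_j}$ reverses $v^{(j)}$ and hence conjugates $\psi^{(j)}$. By the intermediate value theorem it equals $\lambda_{j+1}$ for some $\mu_j$ within $CN^{-1/n_*}$ of $\mu_*$. With this choice,

$$\phi_j=\phi_{j-1}\Psi_j+\lambda_j[\Psi_j-G(\mu_j)]+e_j-e_j(\infty), \tag{19}$$

which proves (17) for large $N$.

The complete ladder $(v^{(J)},\psi^{(J)})$ is tame, since $\sum_j\lambda_j^re^{-\lambda_jt/4}\le C_r\hat t^{\,-r}$ for $r>0$. To find its energy we sum (19) over $j$. The terms $\phi_{j-1}(\Psi_j-1)$ contribute at most $Ct\sum_j\lambda_j\Sigma_{j-1}\le CN^{-2}/\hat t$. By (13), $|\Psi_\mu-G(\mu)-\Psi|\le C|\mu-\mu_*|^{1/2}e^{-s/4}$. With $\gamma=1/(2n_*)$ we obtain

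$$\psi^{(J)}=\sum_j\lambda_j\Psi(\sqrt{\lambda_j}\,y,\lambda_jt)+O(N^{-\gamma}/\hat t).$$

Products of different terms add up to $O_0(N^{-2})$. Hence

$$H=\sum_j\lambda_j^2h(\lambda_jt)+O_0(N^{-\gamma}),\qquad R\le\sum_j\lambda_j^2f(\lambda_jt)+O_0(N^{-\gamma}). \tag{20}$$

One ladder decays in steps. To get a smooth law we stagger $N$ of them. Given $A>0$ and $\lambda_*\ge1$, let $\Lambda\ge N^2\lambda_*$ and put

$$\Delta=\frac{2\ln N}N,\qquad\kappa=\int_0^\infty sh\,ds,\qquad I_a^b[h](t)=\frac{A^2}\kappa\int_a^b\lambda\,h(\lambda t)\,d\lambda.$$

Note that $I_0^\infty[h]=A^2/t^2$. Sort the numbers $\Lambda e^{-n\Delta}\ge\lambda_*$, $n=0,1,\dots$, into $N$ ladders according to $n$ modulo $N$. Give each ladder the weight $1/(2N)$, and multiply its $\psi$ by $(4A^2\ln N/\kappa)^{1/2}$.

The weighted sums of (20) are then Riemann sums in $\ln\lambda$ with mesh $\Delta$. They differ from the integrals by $O_0(\Delta)$, because $\lambda^2h(\lambda t)$ and $\lambda^2f(\lambda t)$ have total variation $O(\hat t^{\,-2})$ on $[0,\Lambda]$. We use (12) with $K=C\ln N$ for the derivative of $H$, and compute $\langle v^2\rangle$ directly. The weighted sums satisfy

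$$
\begin{aligned}
H&=I_{\lambda_*}^\Lambda[h]+O_1(N^{-\gamma/2}\ln N),\\
R&\le I_{\lambda_*}^\Lambda[f]+O_0(N^{-\gamma}\ln N),\\
\langle v^2\rangle&=O_1(1/\ln N).
\end{aligned}\tag{21}
$$

The shear that drives the transfer thus carries a vanishing share of the energy.

We now construct the pairs for the crossover. Let $T_1=T+1$ and let $\eta'>0$ be small. On the real line take for $\psi(y,0)$ a Gaussian of unit $L^2$ norm. Make it so wide that neither free diffusion up to time $T_1$ nor convolution with $\varphi$ changes it by more than $\eta'$ in $L^2$. Let

$$v=(t+1)^{-1/2}\exp\Big[\frac{y_0^2}{4(T_1+1)}-\frac{(y-y_0)^2}{4(t+1)}\Big],\qquad y_0\to\infty.$$

For $t\le T_1-\eta'$ this shear tends to zero locally uniformly, so by (8) $\psi$ tends to the freely diffusing Gaussian. At $t=T_1+\eta'$ and fixed $y$, put $M=v(y,t)$, which grows exponentially in $y_0^2$. Then $v_y\ge M$, and $|v_{yy}|\le Cy_0^2M$ nearby, so (9) gives $\psi(y,t)\to0$. Both limits hold in $L^2$, because the freely diffusing Gaussian dominates $|\psi|$.

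Fix a large $y_0$, periodize the data with a long period $P$, and multiply $\psi$ by $\sqrt P$. On bounded time intervals, the sum of the translates solves (6) up to a source that is exponentially small in $P$. Removing the mean of $v$ only changes the phase of $\psi$. We obtain a periodic pair with $\langle v^2+v_y^2\rangle\le\eta'$. Its nonincreasing energy $H=g(t)$ and its $R$ satisfy

$$g=1+O(\eta'),\ \ R=O(\eta')\quad(t\le T_1-\eta'),\qquad g=O(\eta')\quad(t\ge T_1+\eta').$$

Let $D_2\ge0$ be continuous with compact support in $(0,T_1]$, and put $H_2(t)=\int_t^\infty D_2$. As $\eta'\to0$, the measure $-g'(t)\,dt$ tends to a unit mass at $T_1$. Therefore

$$\int_0^{T_1}D_2(r)\,g(t+T_1-r)\,dr\to H_2(t)\quad\text{in }C^1[0,T], \tag{22}$$

and the same integral with $R$ in place of $g$ tends to zero uniformly. Replace the integrals by Riemann sums. This gives finitely many time-shifted pairs, independent of $\Lambda$, whose weighted sum of $H$ is as close to $H_2$ in $C^1$ as we wish. Their weighted sums of $R$ and $\langle v^2+v_y^2\rangle$ are as small as we wish. By rescaling each $\psi$ we may take the total weight to be $\frac12$.

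So far the weighted sums describe an ensemble. We now realize them in *one* flow, whose period $W$ does not depend on $\Lambda$. Simply cutting off the ladders would not do, since the cancellation fails at the cuts and the residue could swamp the later flow. We remove that residue with a self-similar shear at each cut.

Let $(v_l,\psi_l)$ be the finitely many pairs above, with weights $w_l$ summing to 1. On a circle of length $W\in2\pi\mathbb N$ place arcs of lengths $w_lW-\sqrt W$, separated by gaps of length $\sqrt W$. Let $d(y)$ be the distance to the nearest end of an arc, and put $\xi=d/\sqrt{\hat t}$.

Write $v_l(y,0)=V_l''''$, where $V_l$ is periodic and bounded uniformly in $\Lambda$. Let $\chi_l$ be a smooth cutoff that equals 1 within distance 1 of the $l$th arc and vanishes beyond distance 2. Define

$$v=v^r+M\sum_{y_e}\frac{y-y_e}{\hat t^{\,3/2}}\,e^{-(y-y_e)^2/4\hat t},\qquad v^r=e^{t\partial_y^2}\sum_l(\chi_lV_l)'''', \tag{23}$$

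where $y_e$ runs over the ends of the arcs and their periodic images. This $v$ solves the heat equation and has zero mean.

A rung $\lambda$ contributes at most $C\min(\lambda^{1+n/2},\lambda^{-1}t^{-2-n/2})$ to $\partial_y^nv^r$. So $v^r$ obeys (11), with constants independent of $M$ and $W$. On the $l$th arc, $v^r-v_l$ is the fourth derivative of the heat evolution of a bounded function that vanishes within distance $1+d$. It is therefore at most $Ct^{-2}e^{-(1+d)^2/8t}$. Hence

$$|v-v_l|\le C(1+M)\,\hat t^{\,-1}e^{-\xi}\quad\text{on the }l\text{th arc}. \tag{24}$$

Put $\|\Phi\|_t=\sup_ye^\xi|\Phi(y,t)|$. We claim that if first $M$ and then $W$ are large, every solution of $\Phi_t+iv\Phi=\Phi_{yy}$ obeys

$$\|\Phi\|_{t_2}\le C(\hat t_1/\hat t_2)^2\,\|\Phi\|_{t_1},\qquad0\le t_1\le t_2\le T. \tag{25}$$

Rescale parabolically so that $\hat t_1=1$. This preserves the form of the dipoles in (23) and the bound on $v^r$. Suppose that $|\Phi|\le e^{-d}$ initially. By (8), $|\Phi|\le2e^3e^{-d}$ for $\hat t\le4$. It suffices to show that $|\Phi|\le e^{-d/2}/16$ at $\hat t=4$, and then to iterate. For $d\ge13$ this follows from the bound just given.

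For $d\le13$, consider the nearest dipole at $\hat t=3$. Its slope vanishes only at $y-y_e=\pm\sqrt6$. Take a compact set that avoids these two points. Near this set the other dipoles are bounded by 1 once $W$ is large enough, given $M$. So (9) makes $\Phi$ uniformly small on the set at $\hat t=3$ as $M\to\infty$. We choose the set so that its complement has arbitrarily small mass under the unit time heat kernel centered at any $y$ with $|y-y_e|\le13$. By (8), $\Phi$ is then as small as we wish at $\hat t=4$ for $d\le13$. This proves (25).

Let $\zeta$ be smooth, zero near 0, and equal to 1 on $[1,\infty)$. Put $\psi^a=\zeta(\xi)\psi_l$ on the $l$th arc, and $\psi^a=0$ in the gaps. By (11) and (24),

$$\|(\partial_t+iv-\partial_y^2)\psi^a\|_t\le C\hat t^{\,-2}.$$

Let $\psi$ be the exact solution with the same initial value as $\psi^a$. Duhamel's formula and (25) give

$$|\psi-\psi^a|\le C\hat t^{\,-1}e^{-\xi}, \tag{26}$$

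with $C$ independent of $\Lambda$ and $W$. Thus $(v,\psi)$ is tame, uniformly in $W$.

The gaps fill a fraction $O(W^{-1/2})$ of the circle, the periods of the $(v_l,\psi_l)$ are bounded uniformly in $\Lambda$, and $\varphi$ decays rapidly. By (24) and (26), the quantities $H$, $R$, and $\langle v^2\rangle$ therefore differ from the weighted sums by $O_0(W^{-1/2})$. By (12), the difference is $O_1(W^{-1/4})$ for $H$ and $\langle v^2\rangle$.

Combining this with (21) and (22), we have shown the following. For any $A,\lambda_*,H_2$ as above and any $\eta>0$, there is a period $W$ such that for all large $\Lambda$ a single $W$-periodic pair satisfies

$$H=I_{\lambda_*}^\Lambda[h]+H_2+O_1(\eta),\qquad R\le I_{\lambda_*}^\Lambda[f]+O_0(\eta),\qquad\langle v^2\rangle=O_1(\eta), \tag{27}$$

with implied constants equal to 1.

It remains to fit (27) to a law $c$ that satisfies (3). Define the target $Re_*=\sqrt2\,U_*$ by

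$$t=18\int_{Re_*(t)}^\infty\frac{dr}{c(r)\,r^2}, \tag{28}$$

and choose $T\ge1$ with $Re_*(T)\le\delta/2$. Put $H_*=e^{2t}U_*^2$ and $A=9\sqrt2/c_\infty$. Then

$$D_*=-\dot H_*=2\big[c(Re_*)Re_*/18-1\big]H_*\ge0,$$

and $t^2H_*\to A^2$, $t^3D_*\to2A^2$ as $t\to0$. Modify $H_*$ after time $T$ so that it stays $C^1$ and nonincreasing and vanishes for $t\ge T_1$.

Choose $t_0\le T$ so that both limits are met within $\eta$ for $t\le t_0$. Put

$$D_1=-\frac d{dt}I_{\lambda_*}^\infty[h]=\frac{A^2}{\kappa t^3}\int_{\lambda_*t}^\infty s^2|h'(s)|\,ds.$$

We have $t^3D_1\le2A^2$, with equality in the limit $t\to0$. Choose $\lambda_*$ so large that $t^3D_1\le\eta$ for $t\ge t_0$. Then $t^3(D_*-D_1)$ is at least $-\eta$ everywhere and tends to zero as $t\to0$. Consequently

$$D_2=\max(D_*-D_1-\eta t^{-3},\,0)$$

is continuous with compact support in $(0,T_1]$, and

$$|D_1+D_2-D_*|\le\eta t^{-3},\qquad\big|I_{\lambda_*}^\infty[h]+H_2-H_*\big|\le\eta t^{-2}. \tag{29}$$

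Use these $A,\lambda_*,H_2$ in (27). From here on, implied constants depend only on $c$ and $T$. The initial value of $U^2$ is $[A^2/(2\kappa)+O(\eta)]\Lambda^2$. We take $\Lambda=\sqrt\kappa\,Re_0/A$ and multiply $\psi$ by $1+O(\eta)$, so that $Re(0)=Re_0$ exactly.

Since $h$ and $h'$ decay exponentially, $I_\Lambda^\infty[h]=O_1(\eta)$ once $\Lambda t$ exceeds a constant depending on $\eta$. This takes a number of initial turnovers that does not depend on $Re_0$. From then until time $T$, equations (7), (27), and (29) give

$$U^2=U_*^2+O(\eta t^{-2}),\qquad\epsilon=-U_*\dot U_*+O(\eta t^{-3}). \tag{30}$$

Both $t^2U_*^2$ and $-t^3U_*\dot U_*$ are bounded below on $(0,T]$, so these are relative errors $O(\eta)$. Also, $\ln c$ is uniformly continuous in $\ln Re$ for $Re\ge\delta/2$. For small $\eta$ this proves (b), and shows that $Re(T)<\delta$.

To check (a), first let $t\le t_0$. The difference $H_2-I_0^{\lambda_*}[h]$ is $O(\eta t^{-2})$ by (29), and it is bounded independently of $\Lambda$. For large $\Lambda$ we thus have $H=I_0^\Lambda[h]+O_0(\eta)$, where the first term is at least a constant times $\hat t^{\,-2}$. By (16) and (27), $R/H\le\theta+O(\eta)$. At $t=0$ we even have $R/H=O(\eta)$, since $f(0)=0$.

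For $t_0\le t\le T$, the choice of $\lambda_*$ gives $R=O_0(\eta)$, and hence $R/H=O(\eta)$. Finally, $\langle v^2\rangle/U^2=O(\eta)$ throughout. Since $\theta<11/12$, condition (a) holds for small $\eta$. The theorem is proved.

We come to the lifetime. Equation (2) satisfies (3), and (28) is then Lohse's decay law in the limit $Re_0\to\infty$. By (30), exact solutions follow it with arbitrarily small relative error, both in the energy and in the rms vorticity $\omega=\sqrt{\epsilon/\nu}$. On the plateau, in physical units,

$$u'\simeq\frac{3L}{c_\infty t},\qquad\omega\simeq\frac{3^{3/2}L}{c_\infty\sqrt\nu}\,t^{-3/2}. \tag{31}$$

Define the lifetime $t_l$ as the time at which $Re$ reaches a fixed value $Re_l$. Since $Re_*$ is strictly decreasing, (30) gives

$$t_l=\frac{3L^2}\nu\int_{Re_l}^\infty\frac{dr}{c(r)\,r^2} \tag{32}$$

within any prescribed tolerance, for all large $Re_0$. For the law (2) and $Re_l=20.3$, this integral is the value $0.18L^2/\nu$ of [1].

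In the other direction, (5) shows that every flow in a given cube that keeps a fixed share of its energy in the outer octave lives, for large $Re_0$, at least a fixed multiple of $L^2/\nu$. Up to constants, the $t^{-2}$ decay of the energy and the saturated lifetime are thus the fastest decay that a fixed outer scale permits.

The theorem has limits. Our initial data are tuned and depend on $Re_0$ through a small admixture of fine scales, so the dissipation anomaly for a fixed smooth datum [14] is not settled here. The flows do not depend on $z$, and we make no claim about their stability. The cube and the flatness grow as $\delta\to0$, though not with $Re_0$. The freedom in $c_\infty$ comes from this large scale intermittency, in the spirit of Landau's objection to universal constants [15]. Stationary flows and laws with $c_\infty=0$ are not treated.

In summary, the two conditions (3) characterize the crossover laws with nonzero limit in free decay at fixed outer scale. Lohse's formula, his vorticity decay, and his lifetime are all attained to any accuracy by exact unforced solutions, for arbitrarily large $Re_0$. So is every other law that obeys (3). A derivation that singles out one crossover function must therefore use more than the equations and a fixed outer scale, for example stability or the statistics of the initial state.

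&nbsp;

[1] D. Lohse, Phys. Rev. Lett. **73**, 3223 (1994); arXiv:chao-dyn/9401005.

[2] M. R. Smith, R. J. Donnelly, N. Goldenfeld, and W. F. Vinen, Phys. Rev. Lett. **71**, 2583 (1993).

[3] S. R. Stalp, L. Skrbek, and R. J. Donnelly, Phys. Rev. Lett. **82**, 4831 (1999).

[4] W. D. McComb, A. Berera, S. R. Yoffe, and M. F. Linkmann, arXiv:1406.6317. For free decay see W. D. McComb and R. B. Fairhurst, arXiv:1712.05300.

[5] K. P. Iyer, T. D. Drivas, G. L. Eyink, and K. R. Sreenivasan, arXiv:2504.13298.

[6] C. R. Doering and C. Foias, J. Fluid Mech. **467**, 289 (2002).

[7] C. R. Doering and N. P. Petrov, arXiv:physics/0404049.

[8] E. Bruè and C. De Lellis, arXiv:2207.06301.

[9] A. Cheskidov, arXiv:2311.04182. See also A. Cheskidov and Q. Peng, arXiv:2512.24568.

[10] I.-J. Jeong and T. Yoneda, arXiv:2001.02333.

[11] R. J. DiPerna and A. J. Majda, Commun. Math. Phys. **108**, 667 (1987); C. Bardos, E. S. Titi, and E. Wiedemann, C. R. Math. **350**, 757 (2012).

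[12] A. J. Majda and P. R. Kramer, Phys. Rep. **314**, 237 (1999); V. Gardner, K. L. Liss, and J. C. Mattingly, arXiv:2410.05657. The $\tau^3$ damping in (9) goes back to Kelvin.

[13] M. P. Coiculescu and S. Palasek, arXiv:2503.14699; A. Cheskidov and H. Hou, arXiv:2610.18797.

[14] For a recent account see C. Bardos, D. W. Boutros, and E. S. Titi, arXiv:2612.20071.

[15] U. Frisch, *Turbulence* (Cambridge University Press, 1995), Sec. 6.4.
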